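\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{\,{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\oh}{{\mathrm o}}
\newcommand{\Oh}{{\mathrm O}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\convd}{\xrightarrow{\;\mathcal D\;}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[On the longest gap between arrivals]{On the longest gap between arrivals with a regularly varying or monotone rate}
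\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_t$ denote the largest interarrival time completed by time $t$ in a Poisson process with rate $\lambda_t$, and let $c_t$ be the length exceeded by one such gap on average. We show that $\lambda_t(L_t-c_t)$ is asymptotically Gumbel for every regularly varying rate with index in $(-1,0)$, with no condition on the slowly varying factor. The explicit constants of Asmussen, Ivanovs and Segers can fail in this generality. We find the necessary and sufficient condition for them to apply, and the exact rate of convergence for power rates. The underlying result determines all limit laws of $L_t$, and their domains of attraction, for rates that are monotone or regularly varying with any index.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a Poisson process $\mathcal N$ on $(0,\infty)$ whose rate $\lambda_t$ is positive and has finite integrals $\Lambda(t)=\int_0^t\lambda_s\D s$, and write $\Lambda(s,t)=\Lambda(t)-\Lambda(s)$. Its epochs are $T_1<T_2<\cdots$, and with $T_0=0$ the $i$th gap has length $R_i=T_i-T_{i-1}$. We study
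\[
L_t=\max\{R_i:T_i\le t\},\qquad \sigma_t=\min\{T_i:R_i=L_t\},
\]
the length and the right end of the longest gap completed by time $t$. Both are taken to be $0$ if $T_1>t$. Throughout, $G$ has the Gumbel distribution function $\exp(-\e^{-x})$, and $E$ is an independent unit exponential. The class of functions regularly varying at infinity with index $\gamma$ is $\RV_\gamma$. Limits are taken as $t\to\infty$ unless stated otherwise.

For a constant rate it is classical that $\lambda L_t-\log(\lambda t)\convd G$. For rates with a trend, Asmussen, Ivanovs and R\o nn-Nielsen~\cite{AIRN} analysed the waiting time for a gap of fixed length. The typical size of $L_t$ was found by Asmussen, Ivanovs and Segers~\cite{AIS}. For $\lambda_t=\lambda_1t^{\alpha-1}$ with $\alpha\in(0,1)$ they proved that
\begin{equation}\label{eq:AIS}
\Big(\lambda_tL_t-\log\frac{\Lambda(t)}{(1-\alpha)\log t},\ \alpha(1-\alpha)\frac{t-\sigma_t}{t}\log t\Big)\convd(G,E),
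\end{equation}
together with a point process version. They extended this to $\lambda\in\RV_{\alpha-1}$ under a proviso: the slowly varying part $\ell_*$ of $t\mapsto1/\lambda_{\Lambda^{-1}(t)}$ must satisfy $\ell_*((1+\epsilon(t))t)/\ell_*(t)=1+\oh(1/\log t)$ whenever $0<\epsilon(t)\to0$. We know of no later improvement. This leaves open whether the proviso is needed, what happens for the other indices, and which other limit laws can occur. We answer these three questions.

The normalization is built from the expected number of gaps that are longer than $r$ and completed by time $t$. By the Mecke formula this number is
\[
W_t(r)=\int_0^tw(u,r)\D u,\qquad w(u,r)=\lambda_u\e^{-\Lambda(u-r,u)}\ind{u>r}.
\]
The function $W$ is continuous. For $0\le r<t$ it is strictly increasing in $t$ and strictly decreasing in $r$, with $W_t(0)=\Lambda(t)$ and $W_t(t)=0$. So for $\Lambda(t)>1$ the equation
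\[
W_t(c_t)=1
\]
has a unique root $c_t\in(0,t)$, which is continuous and strictly increasing in $t$. We put $c_t=0$ if $\Lambda(t)\le1$. Let $\xi$ be the Poisson process with intensity $\e^{-x}\D x\times\e^{-z}\D z$. As in~\cite{AIS}, point processes converge with respect to the vague topology on $(-\infty,\infty]^2$.

Our first result shows that no proviso is needed if $c_t$ is used both as the centring and as the clock.

\begin{theorem}\label{thm:RV}
Let $\lambda\in\RV_{\alpha-1}$ with $\alpha\in[0,1)$, and assume that $h_t=\log(t\lambda_t)\to\infty$, which is automatic for $\alpha>0$. Then $\lambda_tc_t\sim h_t$ and
\[
\big(\lambda_t(L_t-c_t),\ \lambda_t(c_t-c_{\sigma_t})\big)\convd(G,E).
\]
Moreover, the process of the points $(\lambda_t(R_i-c_t),\lambda_t(c_t-c_{T_i}))$, $i\ge1$, converges in distribution to $\xi$.
\end{theorem}

The explicit normalization in \eqref{eq:AIS} does need a condition, and we identify it exactly.

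\begin{theorem}\label{thm:explicit}
In the setting of Theorem~\ref{thm:RV} write $\lambda_t=t^{\alpha-1}\ell(t)$, and put
\[
d_t=\frac{t}{(1-\alpha)h_t},\qquad b_t=\log(\lambda_td_t).
\]
The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda_tL_t-b_t\convd G$.
\item[(ii)] The process of the points $(\lambda_tR_i-b_t,(t-T_i)/d_t)$, $i\ge1$, converges in distribution to $\xi$.
\item[(iii)] $\ell(t+zt/h_t)/\ell(t)=1+\oh(1/h_t)$, locally uniformly in $z\in\R$.
\end{enumerate}
If they hold, then $(\lambda_tL_t-b_t,(t-\sigma_t)/d_t)\to(G,E)$ in total variation.
\end{theorem}

For $\alpha>0$ we have $h_t\sim\alpha\log t$ and $\Lambda(t)\sim t\lambda_t/\alpha$, so $b_t$ and $d_t$ are equivalent to the constants in \eqref{eq:AIS}. Thus (iii) is necessary and sufficient for \eqref{eq:AIS}. It holds whenever $t\ell'(t)/\ell(t)\to0$, but it fails for a smooth decreasing rate with $\lambda_t\sim t^{\alpha-1}$; see Section~\ref{sec:comments}.

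Both theorems rest on a classification which covers two classes of rates. To each class we attach a monotone function $g$ and an effective rate $\rho_t$:
\begin{enumerate}
\item[(M)] $\lambda_t\sim g(t)$ for a positive monotone function $g$, and $\rho_t=\lambda_t$;
\item[(S)] $\lambda$ is slowly varying, $g(t)=\log t$, and $\rho_t=(\log t)/c_t$.
\end{enumerate}
A regularly varying rate with nonzero index satisfies (M), by~\cite[Thm.~1.5.3]{BGT}. Hence every regularly varying rate is included. Let $U_t$ be a random variable with the density $w(\cdot,c_t)$ on $(c_t,t]$, so that $\Prob(U_t\le s)=W_s(c_t)$ for $s\le t$. For $\theta>0$, let $Y_\theta$ be the longest gap between consecutive epochs in $(0,1]$ of a Poisson process with rate $\theta/s$.

\begin{theorem}\label{thm:types}
Assume \textup{(M)} or \textup{(S)}, and that $L_t\to\infty$ a.s. The following are equivalent.
\begin{enumerate}
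\item[(a)] $(L_t-m_t)/a_t\convd G$ for some $m_t\in\R$ and $a_t>0$.
\item[(b)] $g(\sigma_t)/g(t)\to1$ in probability.
\item[(c)] $\rho_tc_t\to\infty$, and $g(U_t)/g(t)\to1$ in probability.
\item[(d)] The process $\xi_t$ of the points $(\rho_t(R_i-c_t),\rho_t(c_t-c_{T_i}))$, $i\ge1$, converges in distribution to $\xi$.
\end{enumerate}
If they hold, then $(\rho_t(L_t-c_t),\rho_t(c_t-c_{\sigma_t}))\convd(G,E)$. If they fail, then $(L_t-m_t)/a_t$ has a nondegenerate limit for some $m_t$ and $a_t>0$ if and only if $t\lambda_t\to\theta\in(0,\infty)$, and in that case $L_t/t\convd Y_\theta$.
\end{theorem}

So for a monotone rate, the longest gap is asymptotically Gumbel exactly when it occurs where the rate is close to its present value. Condition (c) expresses this as an integral test on $\lambda$.

Finally, we determine the speed of convergence in \eqref{eq:AIS}. Here $\dTV$ is the largest difference between the probabilities of an event under two laws.

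\begin{theorem}\label{thm:rate}
For $\lambda_t=\lambda_1t^{\alpha-1}$ with $\alpha\in(0,1)$, the distance $\dTV$ between the laws of the two sides of \eqref{eq:AIS} equals
\[
\frac{\log\log t}{2\alpha\log t}+\Oh\Big(\frac1{\log t}\Big).
\]
\end{theorem}

\begin{remark}\label{rem:range}
These results settle the case $\lambda\in\RV_{\alpha-1}$ for every real $\alpha$.
If $\alpha<0$ or $\alpha>1$, then $L_t$ increases to a finite limit, as observed for power rates in~\cite{AIS}. Whenever this happens, that limit is the only possible nondegenerate limit type.
Suppose now that $L_t\to\infty$. If $\alpha=0$, then a nondegenerate limit exists if and only if $t\lambda_t$ converges in $(0,\infty]$; note that (c) forces $t\lambda_t\to\infty$, since $c_t<t$. The variable $Y_\theta$ appears in~\cite{AIS} for the rate $\theta/t$.
If $0<\alpha<1$, there is always a Gumbel limit.
If $\alpha=1$, a nondegenerate limit exists if and only if $\log U_t/\log t\to1$ in probability, and it is then Gumbel. This condition may hold or fail; see Example~\ref{ex:slow}.
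We make no claim about rates outside (M) and (S), apart from Lemma~\ref{lem:poisson}, which holds for all rates.
\end{remark}

\begin{remark}
The proofs in~\cite{AIS} approximate the gaps by weighted exponential variables, whereas we count long gaps directly. The delay equation that we use for this is a time-reversed form of~\cite[Prop.~2.1]{AIRN}. The passage from the point process to the pair $(L_t,\sigma_t)$ is taken from~\cite{AIS}. The centring $c_t$ is the analogue of the characteristic largest value in extreme value theory. Comparing the laws at two times is the idea behind Mejzler's theorem on maxima of independent, non-identically distributed variables; see~\cite{dHF}.

Kourbatov~\cite{Kou} gives a Gumbel limit for the longest run in Bernoulli trials whose failure probability is smooth, slowly varying and decreasing to zero. Maximal spacings of nonuniform samples, where a fixed density is multiplied by a growing sample size, are treated by Deheuvels~\cite{Deh84,Deh86}.
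\end{remark}

We use without further comment the Mecke formula and its multivariate version~\cite[Ch.~4]{LP}, the convergence of types theorem~\cite[Prop.~0.2]{Res}, and the uniform convergence theorem for regularly varying functions~\cite[Thm.~1.5.2]{BGT}.

\section{Counting long gaps}\label{sec:count}

In this section the rate is arbitrary unless stated otherwise. For $y\ge0$ we have
\begin{equation}\label{eq:shift}
w(u,r+y)=w(u,r)\,\e^{-\Lambda(u-r-y,\,u-r)},\qquad u>r+y.
\end{equation}
The dependence between long gaps is controlled by
\[
p_t(r)=\sup_{0\le s\le t-r/2}\e^{-\Lambda(s,s+r/2)},
\]
which is nonincreasing in $r$. A gap that is longer than $r$ and covers $s$ must contain $(s-r/2,s)$ or $(s,s+r/2)$. Therefore
\begin{equation}\label{eq:cover}
\Prob(T_{i-1}\le s<T_i\le t\text{ and }R_i>r\text{ for some }i)\le2p_t(r).
\end{equation}
A gap that is longer than $r$ and ends in $(s,s+r]$ covers $s$, so there is at most one. Thus
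\begin{equation}\label{eq:window}
W_{s'}(r)-W_s(r)\le2p_t(r),\qquad s\le s'\le\min(s+r,t).
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $0<r<t$, $W=W_t(r)$ and $p=p_t(r)$. Let $\eta$ be the process of the points $(T_i,R_i)$ with $T_i\le t$ and $R_i>r$, and let $\Pi$ be a Poisson process with the same mean measure. Then
\[
0\le\e^{-W}-\Prob(L_t\le r)\le2p,\qquad \dTV(\eta,\Pi)\le5p\,\e^{W}.
\]
\end{lemma}

\begin{proof}
Call a gap long if its length exceeds $r$. Let $F(s)$ be the probability that no long gap ends in $(s,t]$, with $F(s)=1$ for $s\ge t$. Given an epoch at $u$, no long gap ends in $(u,u+r]$, and those ending later are determined by the epochs after $u$. Decomposing according to the last long gap gives
\[
1-F(s)=\int_s^tw(u,r)F(u+r)\D u.
\]
Integrating the derivative of $F(s)\e^{-W_s(r)}$ over $[0,t]$, we obtain
\[
\e^{-W}-F(0)=\int_0^tw(s,r)\e^{-W_s(r)}\{F(s+r)-F(s)\}\D s.
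\]
The term in braces lies in $[0,2p]$ by \eqref{eq:window}. This proves the first claim.

The mean measure $\nu$ of $\eta$ has total mass $W$. It has the density
\begin{equation}\label{eq:density}
w(u,v)\lambda_{u-v},\qquad r<v<u\le t,
\end{equation}
and the first gap adds a mass of at most $\e^{-\Lambda(r)}\le p$ on the diagonal $u=v$. Call a configuration $\{(u_j,v_j)\}_{j\le k}$ separated if the intervals $[u_j-v_j,u_j]$ are disjoint and contained in $(0,t]$. By \eqref{eq:cover},
\[
\Prob(\Pi\text{ is not separated})\le p+\int\nu\{(u',v'):u'-v'\le u<u'\}\,\nu(\mathrm du,\mathrm dv)\le p+2pW.
\]

Let $A$ be a measurable set of separated $k$-point configurations. The Mecke formula for the $2k$ endpoints gives
\[
\Prob(\eta\in A)=\frac1{k!}\int_Aq\D\nu^k,\qquad\text{while}\qquad\Prob(\Pi\in A)=\frac1{k!}\int_A\e^{-W}\D\nu^k.
\]
Here $q$ is the probability that no further long gap ends by time $t$ once the epochs of $\mathcal N$ in the $k$ intervals have been deleted and the $2k$ endpoints added. Every further gap of this modified process is an interval free of epochs of $\mathcal N$. It is therefore not long if $L_t\le r$ and $\mathcal N$ has an epoch in $(t-r,t]$. Hence $q\ge\e^{-W}-3p$, and $\Prob(\eta\in A)\ge(1-3p\e^W)\Prob(\Pi\in A)$. Summing over $k\ge0$ yields
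\[
\dTV(\eta,\Pi)\le p+2pW+3p\e^W\le5p\e^W.\qedhere
\]
\end{proof}

If $W_\infty(r)<\infty$ for some $r$, then $L_t$ is a.s.\ bounded, and $c_t$ is bounded by dominated convergence. Otherwise $\Lambda(\infty)=\infty$, $c_t\to\infty$, and $L_t\to\infty$ a.s.\ by the lemma. In particular, $L_t\to\infty$ a.s.\ if and only if $c_t\to\infty$; compare~\cite[Thm.~3.1]{AIRN}.

\begin{lemma}\label{lem:lower}
If $\lambda$ is regularly varying and $h_t=\log(t\lambda_t)\to\infty$, then $\liminf\lambda_tc_t/h_t\ge1$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and put $r=(1-\epsilon)h_t/\lambda_t$, so that $r=\oh(t)$. There is $\delta>0$ such that $\lambda_t/2\le\lambda_v\le(1+\epsilon)\lambda_t$ for $v\in[(1-2\delta)t,t]$ and large $t$. Integrating over $[(1-\delta)t,t]$ gives
\[
W_t(r)\ge\tfrac12\delta\,t\lambda_t\,\e^{-(1-\epsilon^2)h_t}=\tfrac12\delta\,\e^{\epsilon^2h_t}\to\infty.
\]
So $c_t>r$ for large $t$.
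\end{proof}

\section{Limit laws of the longest gap}\label{sec:types}

This section proves Theorem~\ref{thm:types}. We assume (M) or (S), and that $c_t\to\infty$. Put $k_t=1$ under (M) and $k_t=c_t$ under (S). In both cases $\rho_t\sim g(t)/k_t$, and $k_s\sim k_t$ whenever $c_s\sim c_t$. The central property is
\begin{equation}\label{eq:star}
\rho_tc_t\to\infty\qquad\text{and}\qquad W_t(c_t+x/\rho_t)\to\e^{-x}\quad\text{for all }x\in\R.
\end{equation}
By monotonicity, limits of this kind are locally uniform in $x$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:conc}
Along any sequence $t\to\infty$ with $\rho_tc_t\to\infty$, we have $p_t(\epsilon c_t)\to0$ for every $\epsilon\in(0,1]$, $c_t=\oh(t)$, and $L_t/c_t\to1$ in probability. If also $(L_t-m_t)/a_t\convd Y$ with $Y$ nondegenerate, then $m_t\sim c_t$, $a_t=\oh(c_t)$, and
\[
W_t(m_t+xa_t)\to\Psi(x):=-\log\Prob(Y\le x)\in[0,\infty]
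\]
whenever $\Prob(Y=x)=0$.
\end{lemma}

\begin{proof}
For every $M$ there is $s_0$ such that $c_t\lambda_v\ge M$ for all $v\in[s_0,t]$ and large $t$. Under (M) this follows from $\lambda_v\ge\frac12\min(g(s_0),g(t))$. Under (S) it follows from $c_t\lambda_v\ge c_v\lambda_v$ and Lemma~\ref{lem:lower}. Hence $p_t(\epsilon c_t)\le\e^{-\epsilon M/3}$ for large $t$, which proves the first claim. By \eqref{eq:window} we have $1\le2p_t(c_t)\lceil t/c_t\rceil$, so $c_t=\oh(t)$.

By \eqref{eq:shift}, $W_t(r+y)\le p_t(2y)W_t(r)$. So for small $\epsilon>0$ we get $W_t((1+\epsilon)c_t)\to0$ and $W_t((1-\epsilon)c_t)\to\infty$. Lemma~\ref{lem:poisson} now gives $L_t/c_t\to1$. It follows that $m_t+xa_t\sim c_t$ at each continuity point $x$ with $0<\Prob(Y\le x)<1$. Taking two such points gives $m_t\sim c_t$ and $a_t=\oh(c_t)$. The last claim follows from Lemma~\ref{lem:poisson}.
\end{proof}

The next lemma says that long gaps ending near $u$ have an exponential tail with rate $g(u)/k_t$. It is the reason why (M) and (S) can be treated together.

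\begin{lemma}\label{lem:slope}
Suppose that $\rho_tc_t\to\infty$. Let $r,y,s,s'$ depend on $t$, with $r\sim c_t$, $0\le y=\oh(c_t)$, $s\le s'\le t$ and $s\to\infty$. Put $D=W_{s'}-W_s$, and let $g_-\le g_+$ be the numbers $g(s),g(s')$ in increasing order. Then
\[
\e^{-(1+\oh(1))yg_+/k_t}\{D(r)-\oh(1)\}\le D(r+y)\le\e^{-(1+\oh(1))yg_-/k_t}D(r)+\oh(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift} it suffices to find a set $N\subset(s,s']$ with $\int_Nw(u,r)\D u\to0$ and the following property. For $u\in(s,s']\setminus N$ we have $u>r+y$, and on $(u-r-y,u-r)$ the rate lies between $(1+\oh(1))g_-/k_t$ and $(1+\oh(1))g_+/k_t$, uniformly. Under (M) we may take $N=(s,s']\cap(s,s+2r]$, by \eqref{eq:window} and Lemma~\ref{lem:conc}.

Assume (S). For every $\epsilon>0$,
\begin{equation}\label{eq:negl}
\int_{2r}^\infty w(u,r)\ind{r\lambda_u\ge(1+\epsilon)\log u}\D u\to0\qquad\text{as }r\to\infty.
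\end{equation}
Indeed, slow variation gives $\Lambda(u-r,u)\sim r\lambda_u$ and $\lambda_u=u^{\oh(1)}$ uniformly in $u>2r$, so the integrand is at most $u^{-1-\epsilon/2}$ for large $r$. Thus \eqref{eq:negl} also holds for some $\epsilon=\epsilon_t\to0$. Let $N$ consist of those $u\in(s,s']$ for which $u\le3r$ or $r\lambda_u\ge(1+\epsilon_t)\log u$. Its contribution vanishes by \eqref{eq:window} and \eqref{eq:negl}. For the other $u$, Lemma~\ref{lem:lower} gives $c_t\lambda_u\ge c_u\lambda_u\ge(1+\oh(1))\log u$, and hence $\lambda_u\sim(\log u)/c_t$. Finally, $\lambda_v\sim\lambda_u$ uniformly in $v\in[u/3,u]$, and this interval contains $(u-r-y,u-r)$.
\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that $a_t=\oh(c_t)$ and $W_t(c_t+xa_t)\to\e^{-x}$ for all $x$. If $s=s(t)$ satisfies $c_s-c_t=\Oh(a_t)$, then $a_s\sim a_t$. In particular, if $(c_t-c_s)/a_t\to z$, then $W_s(c_t+xa_t)\to\e^{-x-z}$.
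\end{lemma}

\begin{proof}
We have $c_s\sim c_t$, so $s\to\infty$. Pass to a sequence along which $(c_t-c_s)/a_t\to z$ and $a_s/a_t\to\theta\in[0,\infty]$, and either always $s\le t$ or always $s\ge t$. For $x\ne0$,
\[
W_s(c_s+xa_s)\to\e^{-x},\qquad W_t(c_s+xa_s)\to\e^{z-\theta x}.
\]
As $W$ is monotone in time, one of these limits dominates the other for all $x\ne0$. Letting $x\to\pm\infty$ shows that $\theta=1$.
\end{proof}

\subsection{The Gumbel case}

\begin{proposition}\label{prop:suff}
Property \eqref{eq:star} is equivalent to each of \textup{(b)} and \textup{(c)}, and it implies \textup{(d)}. Furthermore, \textup{(d)} implies $(\rho_t(L_t-c_t),\rho_t(c_t-c_{\sigma_t}))\convd(G,E)$.
\end{proposition}

\begin{proof}
\emph{\eqref{eq:star} implies \textup{(d)}.} Fix $x,z\in\R$, put $r=c_t+x/\rho_t$, and define $s$ by $c_s=c_t-z/\rho_t$. The points of $\xi_t$ in $(x,\infty]\times[z,\infty]$ come from the gaps with $R_i>r$ and $T_i\le s$. Their mean number is $W_s(r)$, which tends to $\e^{-x-z}$ by Lemma~\ref{lem:cross}. Thus the mean measure of $\xi_t$ converges vaguely to that of $\xi$. Since $r\sim c_s$, we have $p_s(r)\to0$. By Lemma~\ref{lem:poisson}, the restriction of $\xi_t$ to this set is within total variation distance $\oh(1)$ of a Poisson process with the same mean measure. Every compact set lies in a set of this form, and (d) follows.

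\emph{The pair $(L_t,\sigma_t)$.} The normalized pair is the point of $\xi_t$ with the largest first coordinate among those with nonnegative second coordinate. This functional is a.s.\ continuous at $\xi$; see~\cite[Sec.~1]{AIS}. Its value at $\xi$ has the density $\e^{-x}\e^{-z}\exp(-\e^{-x})$ for $z>0$, which is that of $(G,E)$.

\emph{\eqref{eq:star} implies \textup{(b)}.} We have just seen that $\rho_t(c_t-c_{\sigma_t})$ is tight. By Lemma~\ref{lem:cross}, $\rho_t(c_t-c_s)=\Oh(1)$ implies $\rho_s\sim\rho_t$ and $c_s\sim c_t$, and hence $g(s)\sim g(t)$.

\emph{\textup{(b)} implies \textup{(c)}.} Under (S) we have $\rho_tc_t=\log t\to\infty$. Under (M), let $s=s(t)\le t$ satisfy $\Lambda(s,t)\le K$. Then $\sigma_s=\sigma_t$ with probability at least $\e^{-K}$, so (b) at the times $s$ and $t$ gives $g(s)\sim g(t)$. It follows that $\lambda_v\sim\lambda_t$ uniformly in $v\in[t-K/\lambda_t,t]$, for every $K$. Hence
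\[
\liminf W_t(M/\lambda_t)\ge(K-M)\e^{-M}\qquad\text{for all }K>M>0,
\]
and so $\lambda_tc_t\to\infty$. In both cases $p_t(c_t)\to0$. Apply Lemma~\ref{lem:poisson} with $r=c_t$ to the event that $\eta$ has exactly one point. This gives $\Prob(\sigma_t\in A)\ge\e^{-1}\Prob(U_t\in A)-\oh(1)$ uniformly in $A$, and (c) follows.

\emph{\textup{(c)} implies \eqref{eq:star}.} Fix $K>0$, and define $s<t$ by $W_s(c_t)=\e^{-K}$. Then $s>c_t\to\infty$. Since $g$ is monotone and $\Prob(U_t\le s)=\e^{-K}$, condition (c) gives $g(s)\sim g(t)$. Put $D=W_t-W_s$. For $x\ge0$, Lemma~\ref{lem:slope} shows that
\[
D(c_t+x/\rho_t)\to\e^{-x}(1-\e^{-K}),\qquad\text{while}\quad0\le W_s(c_t+x/\rho_t)\le\e^{-K}.
\]
As $K$ is arbitrary, \eqref{eq:star} holds for $x\ge0$.

Now apply this at time $s$. From $W_s(c_t)=\e^{-K}$ we get $\rho_s(c_t-c_s)\to K$. Hence $c_s\sim c_t$ and $\rho_s\sim\rho_t$. Lemma~\ref{lem:slope} with $r=c_s$ and $y=c_t-c_s$ gives
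\[
1-\e^{-K}=D(c_t)=(\e^{-K}+\oh(1))D(c_s)+\oh(1).
\]
So $W_t(c_s)=1+D(c_s)\to\e^K$, where $c_s=c_t-(K+\oh(1))/\rho_t$. This holds for all $K>0$, and monotonicity gives \eqref{eq:star} for $x<0$.
\end{proof}

We record a consequence for later use. Under \eqref{eq:star}, Lemma~\ref{lem:cross}, Proposition~\ref{prop:suff} and monotonicity in $s$ show that, uniformly in $s\le t$,
\begin{equation}\label{eq:loc}
W_s(c_t)=\e^{-\rho_t(c_t-c_s)}+\oh(1)=\Prob(\sigma_t\le s)+\oh(1).
\end{equation}

\begin{proposition}\label{prop:nec}
If $\rho_tc_t\to\infty$ and $(L_t-m_t)/a_t\convd Y$ with $Y$ nondegenerate, then \eqref{eq:star} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: a sequence along which the scale is stable.}
Let $Q_t(y)$ be the root of $W_t(Q)=y$. By Lemma~\ref{lem:conc}, $(Q_t(y)-m_t)/a_t$ converges to the $\e^{-y}$-quantile of $Y$ for all but countably many $y>0$. Choose such values $y_1>y_2$ with different limits. After an affine change of $Y$ we may assume that $m_t=Q_t(y_1)$ and $a_t=Q_t(y_2)-Q_t(y_1)$. Then $a_t$ is continuous and positive, and $m_t$ is continuous and strictly increasing to infinity. Define $t'>t$ by
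\[
m_{t'}=m_t+a_t.
\]
We claim that $a_{t'}/a_t\to1$ along some sequence $t\to\infty$. If not, then by continuity there is $\epsilon>0$ such that either $a_{t'}\le(1-\epsilon)a_t$ for all large $t$, or $a_{t'}\ge(1+\epsilon)a_t$ for all large $t$. Consider the iterates $t_{j+1}=t_j'$. In the first case $m_{t_j}$ is bounded, hence so is $t_j$, while $a_{t_j}\to0$. This is impossible. In the second case $t_j\to\infty$ and $m_{t_j}=\Oh(a_{t_j})$, contrary to Lemma~\ref{lem:conc}.

\emph{Step 2: identification of $\Psi$.}
Take any sequence along which $a_{t'}\sim a_t$ and $a_t\rho_t\to\beta\in[0,\infty]$. We show that $0<\beta<\infty$ and that $\Psi(x)$ is a constant multiple of $\e^{-\beta x}$. Put
\[
\Psi_t(x)=W_t(m_t+xa_t),\qquad\Delta_t(x)=W_{t'}(m_t+xa_t)-\Psi_t(x).
\]
We restrict $x$ to the complement of a countable set, invariant under integer shifts, that contains the atoms of $Y$. Then $\Psi_t(x)\to\Psi(x)$ and $\Psi_t(x)+\Delta_t(x)\to\Psi(x-1)$.

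Let $x_1<x_2$, $r=m_t+x_1a_t$ and $y=(x_2-x_1)a_t$. Apply Lemma~\ref{lem:slope} to the interval $(r,t]$, noting that $W_r(r)=0$, and, at time $t'$, to the interval $(t,t']$. If $g$ is nonincreasing, then $g(t)$ is $g_-$ for the first interval and $g_+$ for the second. If $g$ is nondecreasing, it is the other way round. Hence one of the two families $f_t=\Psi_t$ and $f_t=\Delta_t$ satisfies the first of the following bounds for all $x_1<x_2$, and the other satisfies the second:
\begin{align}
f_t(x_2)&\le\e^{-(1+\oh(1))a_t\rho_t(x_2-x_1)}f_t(x_1)+\oh(1),\label{eq:steep}\\
f_t(x_2)&\ge\e^{-(1+\oh(1))a_t\rho_t(x_2-x_1)}\{f_t(x_1)-\oh(1)\}.\label{eq:flat}
\end{align}

Let $x_0=\inf\{x:\Psi(x)<\infty\}$. For $x>x_0+1$ we have $\Delta_t(x)\to\Delta(x):=\Psi(x-1)-\Psi(x)$. Since $\Psi(\infty)=0$,
\begin{equation}\label{eq:sum}
\Psi(x)=\sum_{j\ge1}\Delta(x+j),\qquad x>x_0.
\end{equation}
If $\beta=\infty$, then \eqref{eq:steep} and \eqref{eq:sum} give $\Psi=0$ on $(x_0,\infty)$. This is impossible for a nondegenerate $Y$, so $\beta<\infty$. If $x_0$ were finite, then $\Psi_t(x)\to\infty$ for $x<x_0$, and $\Delta_t(x)\to\infty$ for $x_0<x<x_0+1$. By \eqref{eq:flat}, one of the two families would then diverge at all large $x$, which is false. So $x_0=-\infty$.

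Passing to the limit, one of $\e^{\beta x}\Psi(x)$ and $\e^{\beta x}\Delta(x)$ is nonincreasing and the other is nondecreasing. By \eqref{eq:sum}, the first inherits the monotonicity of the second, and so it is constant. Finally, $\beta>0$ because $\e^{-\Psi}$ is a distribution function.

\emph{Step 3.}
By Steps 1 and 2, $Y$ is of Gumbel type. After multiplying $a_t$ by a constant and replacing $m_t$ by $c_t$, we have $W_t(c_t+xa_t)\to\e^{-x}$. Lemma~\ref{lem:cross} now gives $a_{t'}\sim a_t$ along all $t\to\infty$, where $c_{t'}=c_t+a_t$. Thus Step~2 applies to every limit point $\beta$ of $a_t\rho_t$ and shows that $\beta=1$.
\end{proof}

\subsection{The remaining limit laws}

\begin{proposition}\label{prop:bounded}
If $\liminf\rho_tc_t<\infty$ and $(L_t-m_t)/a_t\convd Y$ with $Y$ nondegenerate, then $t\lambda_t\to\theta\in(0,\infty)$. Conversely, if $t\lambda_t\to\theta\in(0,\infty)$, then $L_t/t\convd Y_\theta$.
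\end{proposition}

\begin{proof}
The assumption $\liminf\rho_tc_t<\infty$ is possible only under (M) with $g$ nonincreasing. Fix $s_0$ such that $\lambda_t\le2\lambda_s$ for $s_0\le s\le t$. For $K>0$ define $t_K$ by $\Lambda(t,t_K)=K$. We use three facts.

First, $L_{t_K}\ge L_t$, with equality on an event of probability $\e^{-K}$ that is independent of $L_t$. Secondly, the points $\Lambda(T_i)$ form a unit-rate Poisson process, and $\lambda\le2\lambda_t$ after time $t\ge s_0$. So for every $M$ there is $K$ such that
\begin{equation}\label{eq:big}
\Prob(L_{t_K}>M/\lambda_t)\ge\tfrac12,\qquad t\ge s_0.
\end{equation}
Thirdly, a gap longer than $c_t+y$ either starts before $s_0$, and then contains $(s_0,c_t)$, or it ends after $s_0+c_t+y$. By \eqref{eq:shift}, for $y\ge0$ and large $t$,
\begin{equation}\label{eq:upper}
\Prob(L_t>c_t+y)\le\e^{-\Lambda(s_0,c_t)}+\e^{-\lambda_ty/2}.
\end{equation}

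\emph{Step 1: for each $K$,}
\begin{equation}\label{eq:comp}
a_{t_K}\asymp a_t,\qquad m_{t_K}=m_t+\Oh(a_t).
\end{equation}
Choose continuity points $x_1<x_2$ and $\epsilon>0$ such that $\Prob(Y\le x_1)$ and $\Prob(Y>x_2)$ exceed $2\epsilon$. Choose $M$ with $\Prob(|Y|\ge M)<\epsilon$. For $K\le\epsilon$, the laws of $L_t$ and $L_{t_K}$ are within total variation distance $\epsilon$. Hence, for large $t$, both points $m_t+x_ia_t$ lie within $Ma_{t_K}$ of $m_{t_K}$. The same holds with $t$ and $t_K$ interchanged. This proves \eqref{eq:comp} for $K\le\epsilon$, and iteration proves it in general.

\emph{Step 2: the size of $a_t$.}
Along a sequence with $\lambda_tc_t\to\infty$ we have $m_t/a_t\to\infty$, by Lemma~\ref{lem:conc}. Along a sequence with $\lambda_tc_t=\Oh(1)$, the variables $\lambda_tL_t\ge0$ are tight by \eqref{eq:upper}. Hence $m_t+x_ia_t=\Oh(1/\lambda_t)$ for $i=1,2$, so both $a_t$ and $m_t$ are $\Oh(1/\lambda_t)$. Take $M>1+\sup\lambda_tm_t$ in \eqref{eq:big}. Since $(L_{t_K}-m_t)/a_t$ is tight by \eqref{eq:comp}, we get $1/\lambda_t=\Oh(a_t)$. So $a_t\asymp1/\lambda_t$ and $m_t=\Oh(a_t)$ along such a sequence.

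Sequences of the second kind exist, and $L_t\ge0$. Therefore $Y$ is bounded below, and we shift it so that its lower endpoint is $0$. Choose $A\ge1$ such that $m_t\le Aa_t$ for arbitrarily large $t$. Arguing along subsequences, we find $C$ such that
\begin{equation}\label{eq:size}
1/C\le a_t\lambda_t\le C\qquad\text{for all large $t$ with }m_t\le Aa_t.
\end{equation}

\emph{Step 3: $t\lambda_t\asymp1$.}
By \eqref{eq:comp}, any subsequential limit of $(L_{t_K}-m_t)/a_t$ has the form $u+vY$ with $v>0$. By the first fact above, it is stochastically larger than $Y$, and its law dominates $\e^{-K}$ times that of $Y$. So its lower endpoint $u$ is $0$. This means that $m_{t_K}=m_t+\oh(a_t)$.

Choose a continuity point $x>0$ with $\Prob(Y\le x)>1/2$, and take $K$ from \eqref{eq:big} with $M=C(A+1+2x)$. If $t$ is large and $m_t\le Aa_t$, then
\[
m_{t_K}+xa_{t_K}\ge M/\lambda_t\ge(A+1+2x)a_t,\qquad m_{t_K}\le(A+1)a_t.
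\]
Hence $a_{t_K}\ge2a_t$ and $m_{t_K}\le Aa_{t_K}$. We can therefore iterate. Along the times $s_j=t_{jK}$, $j\ge1$, the scale at least doubles at each step and \eqref{eq:size} holds. By \eqref{eq:comp} and (M), $\lambda\asymp1/a_{s_j}$ on $[s_j,s_{j+1}]$. Thus $s_{j+1}-s_j\asymp a_{s_j}$, and summation gives $s_j\asymp a_{s_j}\asymp s_{j+1}$. It follows that $t\lambda_t\asymp1$.

\emph{Step 4: the scaling limit.}
By Helly's theorem, every sequence tending to infinity has a subsequence along which $t\lambda_{ts}\to\mu(s)$ at the continuity points of a nonincreasing, right-continuous function $\mu$ with $\mu(s)\asymp1/s$ on $(0,\infty)$. Write $\Lambda^\mu(s,s')=\int_s^{s'}\mu$. Let $L^\mu_s$ be the longest gap between consecutive epochs in $(0,s]$ of a Poisson process with rate $\mu$. The rescaled processes converge in total variation on each $[\epsilon,s]$. Gaps starting before $\epsilon$ are no longer than the position of the first epoch after $\epsilon$, which tends to $0$ in probability as first $t\to\infty$ and then $\epsilon\to0$. Hence $L_{ts}/t\convd L_s^\mu$. This argument also proves the converse part of the proposition.

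The support of $L^\mu_s$ has the endpoints $0$ and $s$. By convergence of types, the tail function $\Phi$ of $L_s^\mu/s$ depends neither on $s$ nor on the subsequence. For $s/2<r<s$ at most one gap in $(0,s]$ is longer than $r$, so
\[
\Phi(r/s)=\int_r^s\mu(u)\e^{-\Lambda^\mu(u-r,u)}\D u.
\]
Take the right derivative in $s$ and put $v=1-r/s$. We find that
\[
s\mu(s)\e^{-\Lambda^\mu(vs,s)}=\psi(v),\qquad s>0,\ 0<v<\tfrac12,
\]
where $\psi(v)=-(1-v)\Phi'_-(1-v)$ and $\Phi'_-$ is the left derivative. Dividing two such identities shows that $\Lambda^\mu(vs,v's)$ does not depend on $s$ for $0<v<v'<1/2$. Thus $\Lambda^\mu(s,\kappa s)$ is a function of $\kappa>1$ alone. It is monotone and additive in $\log\kappa$, so it equals $\theta\log\kappa$, and $\mu(s)=\theta/s$. Since $\psi(v)=\theta v^\theta$, the constant $\theta$ does not depend on the subsequence. As $\mu$ is continuous at $1$, we conclude that $t\lambda_t\to\theta$.
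\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
By Proposition~\ref{prop:suff}, \eqref{eq:star}, (b) and (c) are equivalent and imply (d), and (d) implies the joint limit and hence (a). Suppose that $(L_t-m_t)/a_t$ has a nondegenerate limit. If $\rho_tc_t\to\infty$, then \eqref{eq:star} holds by Proposition~\ref{prop:nec}. Otherwise Proposition~\ref{prop:bounded} shows that $t\lambda_t\to\theta\in(0,\infty)$ and that the limit is of the type of $Y_\theta$. This variable is bounded, so it is not of Gumbel type. Hence (a) implies \eqref{eq:star}, and the last assertion follows as well.
\end{proof}

\section{Regularly varying rates}\label{sec:RV}

In Sections~\ref{sec:41} and~\ref{sec:42} we work under the assumptions of Theorem~\ref{thm:RV}. Then (M) holds with a nonincreasing $g$, and $\rho_t=\lambda_t$.

\subsection{The unconditional limit}\label{sec:41}

\begin{proof}[Proof of Theorem~\ref{thm:RV}]
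Lemma~\ref{lem:lower} gives $\lambda_tc_t\to\infty$ and $c_t\to\infty$. Let $r\sim c_t$ and $\kappa>0$. By (M) there is $\epsilon_t\to0$ such that $\Lambda(u-r,u)\ge(1-\epsilon_t)r\lambda_u$ for all $u>2r$. For large $t$, the function $y\mapsto y\e^{-(1-\epsilon_t)ry}$ decreases on $[\kappa\lambda_t,\infty)$. Using \eqref{eq:window} for $u\le2r$, we obtain
\begin{equation}\label{eq:high}
\int_0^tw(u,r)\ind{\lambda_u\ge\kappa\lambda_t}\D u\le\oh(1)+\kappa\exp\{h_t-(1+\oh(1))\kappa\lambda_tc_t\}.
\end{equation}
If $\kappa<1$ and $t$ is large, then $\lambda_u\ge\kappa\lambda_t$ for all $u\in(c_t,t]$. So for $r=c_t$ the left side is $1$, which gives $\limsup\lambda_tc_t/h_t\le1/\kappa$. Hence $\lambda_tc_t\sim h_t$. For $\kappa>1$ the right side of \eqref{eq:high} therefore tends to $0$. Thus $\lambda_{U_t}/\lambda_t\to1$ in probability. This is condition (c) of Theorem~\ref{thm:types}.
\end{proof}

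The same proof applies for $\alpha=1$ if $\lambda$ is asymptotic to a nonincreasing function.

\subsection{Explicit constants}\label{sec:42}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We have $d\in\RV_1$, $d_t=\oh(t)$ and $b_t\sim h_t$. Also $b_s=b_t+\oh(1)$ when $s\sim t$, and $c_t/d_t\sim b_t\e^{-b_t}\to0$. Since $(1-zd_t/t)^{\alpha-1}=1+(z+\oh(1))/b_t$, condition (iii) is equivalent to
\begin{equation}\label{eq:B}
\frac{\lambda_{t-zd_t}}{\lambda_t}=1+\frac{z+\oh(1)}{b_t}\qquad\text{locally uniformly in }z.
\end{equation}

\emph{\textup{(iii)} implies \textup{(ii)}.} Fix $x$, and put $r=(b_t+x)/\lambda_t\sim c_t$ and $u=t-zd_t$. By \eqref{eq:B} we have $\Lambda(u-r,u)=b_t+x+z+\oh(1)$, and so
\begin{equation}\label{eq:local}
d_tw(u,r)\to\e^{-x-z}\qquad\text{locally uniformly in }z.
\end{equation}
To dominate this function, let $t/2\le s\le t$, and move from $t$ to $s$ by steps $v\mapsto v-d_v$. For large $t$ each step has length at most $2d_t$. By \eqref{eq:B}, a complete step increases $b_t\log\lambda_v$ by at least $1/2$, and the last, incomplete step decreases it by at most $1$. Hence
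\[
b_t\Big(\frac{\lambda_s}{\lambda_t}-1\Big)\ge b_t\log\frac{\lambda_s}{\lambda_t}\ge\frac{t-s}{4d_t}-2.
\]
For $u\in[2t/3,t]$ this gives $\Lambda(u-r,u)\ge b_t+x+z/8-4$, so $d_tw(u,r)=\Oh(\e^{-z/8})$. For $r<u<2t/3$ we have $\lambda_u\ge\kappa\lambda_t$ with a fixed $\kappa>1$, and these $u$ are negligible by \eqref{eq:high}. By dominated convergence,
\[
W_{t-z_0d_t}(r)\to\e^{-x-z_0}\qquad\text{for every }z_0\in\R.
\]

So the mean measure of the process in (ii) has the required limiting mass on $(x,\infty)\times[z_0,\infty)$. By \eqref{eq:density} and \eqref{eq:local}, the density of its absolutely continuous part converges pointwise to that of $\xi$. By Scheff\'e's lemma, the mean measures converge in total variation on this set, and hence so do the corresponding Poisson processes. Lemmas~\ref{lem:poisson} and~\ref{lem:conc} then show that the process in (ii), restricted to this set, converges in total variation. This proves (ii). Taking $z_0=0$ and letting $x\to-\infty$ proves the last assertion of the theorem.

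\emph{\textup{(ii)} implies \textup{(i)}} by the mapping argument in the proof of Proposition~\ref{prop:suff}.

\emph{\textup{(i)} implies \textup{(iii)}.} By Theorem~\ref{thm:RV} and convergence of types,
\begin{equation}\label{eq:cb}
\lambda_tc_t=b_t+\oh(1).
\end{equation}
Let $u\to\infty$ and $v\in[u-2c_u,u]$, so that $v\sim u$. By \eqref{eq:window} we have $W_v(c_u)\to1$, and \eqref{eq:loc} gives $\lambda_u(c_u-c_v)\to0$. Hence, uniformly in $v$,
\[
\lambda_vc_u=\lambda_vc_v+\oh(1)=b_v+\oh(1)=b_u+\oh(1).
\]
Averaging over $v\in(u-c_u,u)$ gives $\Lambda(u-c_u,u)=b_u+\oh(1)$. That is, $w(u,c_u)\sim1/d_u$.

Now fix $z>0$, and define $s$ by $c_s=c_t-z/\lambda_t$. By Lemma~\ref{lem:cross} we have $\lambda_s\sim\lambda_t$, and thus $s\sim t$ because the index of $\lambda$ is negative. By \eqref{eq:shift} and \eqref{eq:loc}, uniformly in $u\in[s,t]$,
\[
w(u,c_t)\sim w(u,c_u)\e^{-\lambda_t(c_t-c_u)}\sim W_u(c_t)/d_t.
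\]
Therefore
\[
z+\oh(1)=-\log W_s(c_t)=\int_s^t\frac{w(u,c_t)}{W_u(c_t)}\D u\sim\frac{t-s}{d_t}.
\]
By monotonicity, $\lambda_t(c_t-c_{t-zd_t})\to z$ locally uniformly in $z\ge0$. Applying this at the time $t+|z|d_t$ extends it to $z<0$. With $s=t-zd_t$, relation \eqref{eq:cb} turns it into $b_t(1-\lambda_t/\lambda_s)\to z$, which is \eqref{eq:B}.
\end{proof}

\subsection{Comments on the conditions}\label{sec:comments}

Condition (iii) of Theorem~\ref{thm:explicit} holds if $\ell$ is eventually continuously differentiable with $t\ell'(t)/\ell(t)\to0$, as one sees by integrating $\ell'/\ell$. The corresponding criterion in~\cite{AIS} requires $t\ell'(t)/\ell(t)=\Oh(1/\log t)$. In particular, \eqref{eq:AIS} is valid for $\ell(t)=\exp\{(\log\log t)^2\}$, which is given there as a function outside that criterion. It is also valid for $\ell(t)=\exp(\pm\log^\beta t)$ with $0<\beta<1$. On the other hand, \eqref{eq:AIS} does not hold for all regularly varying rates.

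\begin{example}
Let $\alpha\in(0,1)$ and $0<\kappa<(1-\alpha)/2$, and for large $t$ let
\[
\lambda_t=t^{\alpha-1}\Big(1+\kappa\frac{\sin(\log^2t)}{\log t}\Big).
\]
Then $t\lambda_t'/\lambda_t=\alpha-1+2\kappa\cos(\log^2t)+\oh(1)$, so the rate is eventually decreasing. Let $t\to\infty$ with $\log^2t\in\phi+2\pi\mathbb Z$. For $u=t-zt/\log t$ and bounded $z$,
\[
\frac{\lambda_u}{\lambda_t}=1+\frac{(1-\alpha)z+\kappa\sin(\phi-2z)-\kappa\sin\phi+\oh(1)}{\log t}.
\]
So (iii) fails, and the first component in \eqref{eq:AIS} does not converge to $G$.

The second component has no limit in distribution at all. Indeed, $\lambda_tc_t\sim\alpha\log t$ and $\Lambda(u-c_t,u)=c_t\lambda_u+\oh(1)$. Hence, on bounded intervals, the density of $(1-U_t/t)\log t$ is asymptotically proportional to
\[
\exp\{-\alpha(1-\alpha)z-\alpha\kappa\sin(\phi-2z)\}.
\]
By \eqref{eq:loc}, a limit law of $(1-\sigma_t/t)\log t$ would have a density proportional to this function for every $\phi$, which is impossible.
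\end{example}

For $\alpha=1$, the condition in Theorem~\ref{thm:types} is a real restriction.

\begin{example}\label{ex:slow}
Let $\lambda_t\sim\log^\kappa t$ with $\kappa<1$. Lemma~\ref{lem:lower} gives $c_t\ge(1+\oh(1))\log^{1-\kappa}t$. Hence $c_t\lambda_u\ge(1+\oh(1))(1-\epsilon)^{\kappa-1}\log u$ for $c_t<u\le t^{1-\epsilon}$. By \eqref{eq:negl} and \eqref{eq:window}, $\Prob(U_t\le t^{1-\epsilon})\to0$ for every $\epsilon\in(0,1)$. So there is a Gumbel limit.

Next put $t_j=\exp(4^j)$. For $j\ge2$ let $\lambda_t=2^j$ on $[jt_{j-1},t_j]$, and interpolate linearly in $\log t$ between these intervals. This rate is nondecreasing and slowly varying. Lemma~\ref{lem:lower} gives $c_{t_j}\ge(1+\oh(1))2^{-j}\log t_j$, so $L_t\to\infty$ a.s. Take $t=t_j^{3/2}$. For $t_j^{5/4}\le u\le t$,
\[
c_t\lambda_u\ge(2+\oh(1))\log t_j\ge(4/3+\oh(1))\log u.
\]
By \eqref{eq:negl} and \eqref{eq:window}, $\Prob(U_t\le t^{5/6})\to1$ along this sequence. By Theorem~\ref{thm:types}, no affine normalization of $L_t$ has a nondegenerate limit.
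\end{example}

\appendix
\section{The rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $n=\alpha\log t$, $d=t/((1-\alpha)n)$ and $b=\log(\lambda_td)$. The left side of \eqref{eq:AIS} is then exactly $(\lambda_tL_t-b,(t-\sigma_t)/d)$, and
\[
\epsilon:=1-b/n=(\log n+\Oh(1))/n.
\]
We use the coordinates $r=(b+x)/\lambda_t$ and $u=t-zd$. Let $x_0=-\log(2\log n)$, $B=[x_0,3\log n]\times[0,3\log n]$ and $H=1+x^2+z^2$.

For $(x,z)\in B$, the rate on $[u-r,u]$ equals $\lambda_t\{1+z/n+\Oh((1+z^2)/n^2)\}$. So on $B$ both $w(u,r)\,d$ and the density of the mean measure \eqref{eq:density} in the coordinates $(x,z)$ have the form
\[
\exp\{-x-z+\epsilon z+\Oh(H/n)\}.
\]
For all $z\ge0$ with $u>r$, convexity gives $y:=\lambda_u/\lambda_t\ge1+z/n$, and monotonicity gives $\Lambda(u-r,u)\ge(b+x)y$. Hence, for $x\ge x_0$ and large $t$,
\[
w(u,r)\,d\le\e^{-x}y\,\e^{-(b+x)(y-1)}\le\e^{-x}\e^{-(b+x-1)(y-1)}\le\e^{-x-2z/3}.
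\]
The range $z>3\log n$ thus contributes $\Oh(\e^{-x}n^{-2})$ to $W_t(r)$, and
\[
W_t(r)=\e^{-x}\{1+\epsilon+\Oh((1+x^2)/n)\},\qquad x_0\le x\le3\log n.
\]

Apply Lemma~\ref{lem:poisson} at the level $r_0=(b+x_0)/\lambda_t$. We have $W_t(r_0)\sim2\log n$ and $p_t(r_0)\le\e^{-(b+x_0)/2}$, so $\dTV(\eta,\Pi)=\Oh(1/n)$. We may therefore replace the longest gap by the point of $\Pi$ with the largest $x$. The probability that this point does not exist or lies outside $B$ is at most
\[
\e^{-W_t(r_0)}+\Oh(n^{-3})+\Oh(\e^{-x_0}n^{-2})=\Oh(1/n).
\]
Likewise $\Prob((G,E)\notin B)=\Oh(n^{-2})$. On $B$, the density $f_t$ of the point is the density of the mean measure multiplied by $\e^{-W_t(r)}$. Let $f$ be the density of $(G,E)$. Then on $B$
\[
\log\frac{f_t}{f}=\epsilon(z-\e^{-x})+\Oh\big(H(1+\e^{-x})/n\big).
\]
The right side is $\Oh(n^{-1}\log^3n)$, so $f_t/f-1$ has the same expansion. Consequently the distance in question is
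\[
\tfrac12\int_B|f_t-f|+\Oh(1/n)=\tfrac12\epsilon\,\Exp|E-\e^{-G}|+\Oh(1/n).
\]
The variables $E$ and $\e^{-G}$ are independent unit exponentials, so the expectation equals $1$.
\end{proof}

\end{document}
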